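\documentclass[11pt]{article}
\usepackage{geometry, enumerate, amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Constr}[equation]{Construction}
\newtheorem{Ques}[equation]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oK}{\overline{K}}

\title{Properly Integral Polynomials of Every Order over the Ring of Integer-valued Polynomials on a Matrix Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$, and residue field $\F_q$. For $n\geq2$, let $R$ be the ring of polynomials in $K[x]$ that map $M_n(V)$ into itself. Peruginelli and Werner constructed a polynomial that is integral over $R$ without belonging to it, and asked whether its degree is minimal. We prove that it is, for all $n$ and $V$. For every $k\geq 1$, we then construct a polynomial $f$ that is integral over $R$ and satisfies $\pi^{k-1}f\notin R$. The least degree of such a polynomial is shown to equal $q^{kn(n+1)/(2(n-1))}$ up to explicit factors independent of $k$. We also show that the difference between the $\pi$-sequences of $R$ and of its integral closure is bounded on average, although infinitely often it is logarithmic in the degree.

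\medskip\noindent MSC Primary 13F20 Secondary 13B22, 11S05
\end{abstract}

\section{Introduction}

For a Dedekind domain $D$ with finite residue fields and fraction field $K$, the polynomials in $K[x]$ that map $M_n(D)$ into itself form a ring $\Int_K(M_n(D))$. A polynomial is integral over this ring exactly when it takes integral values at all integral elements of $\oK$ of degree at most $n$. This was proved by Loper and Werner \cite{LW} for $D=\Z$, and by Peruginelli and Werner \cite{PW14} in general. As in \cite{PW}, a polynomial in the integral closure but outside the ring is called \textit{properly integral}.

Evrard and Johnson \cite{EJ} found an explicit example for $M_2(\Z)$. Peruginelli and Werner \cite[Thm.\ 2.2]{PW} then treated every $n\geq2$ and every discrete valuation ring (DVR) $V$ with finite residue field $V/\pi V=\F_q$. They proved that
\[
F(x)=\frac{\theta(x)^q}{\pi^q}\prod_{b\in\F_q}\Big((x-b)^{n-1}\prod_{a\in\F_q^\times}\big((x-b)^n+\pi a\big)\Big)
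\]
is properly integral over $\Int_K(M_n(V))$. Here $\theta=\prod\iota^{\lfloor n/\deg\iota\rfloor}$, where $\iota$ runs over the monic irreducible polynomials over $\F_q$ of degrees $2,\ldots,n$, and residues are lifted to $V$. The degree of $F$ is $q^2+\cdots+q^{n+1}-q$. They showed that this degree is minimal when $n=2$ and $V=\Z_{(p)}$, and left the general case as a question.

We answer that question, and go on to measure how far from the ring a properly integral polynomial can be.

\begin{Def}
The \textit{order} of $f\in K[x]$ is the least $k\geq0$ such that $\pi^kf\in\Int_K(M_n(V))$. For $k\geq1$, let $d_k$ be the least degree of a polynomial that is integral over $\Int_K(M_n(V))$ and has order at least $k$.
\end{Def}

The theorem of \cite{PW} gives $d_1\leq\deg F$. We prove equality, and we determine the growth of $d_k$ up to a constant factor. As a consequence, the largest order occurring in degree at most $d$ differs from $\frac{2(n-1)}{n(n+1)}\log_qd$ by less than $4$, whatever the values of $n$, $q$, and $d$.

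The work of Evrard and Johnson, and its continuation by Sodhi \cite{Sod} for prime $n$, uses Bhargava's $P$-orderings \cite{Bha} in maximal orders of division algebras. Our main tool is instead an explicit formula for the Green function of the set of integral elements of degree at most $n$. The Bernstein--Walsh inequality and the use of configurations of least energy are standard ideas in potential theory (see \cite{BR}); we prove the versions that we need. The formula comes from the roots of random polynomials over $V$, whose distribution in $\oK$ was studied by Caruso \cite{Car} for $p$-adic fields.

Section \ref{Opt} states the main theorem (Theorem \ref{Main}) and proves that $F$ is optimal. The lower bound for $d_k$ is obtained in Section \ref{Green}, and the matching construction in Section \ref{Con}. Section \ref{Glob} passes to Dedekind domains. In Section \ref{Seq} we compare the $\pi$-sequences of $\Int_K(M_n(V))$ and its integral closure (Theorem \ref{Gaps}).

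\section{The Main Theorem and Optimality of $F$}\label{Opt}

Fix $n\geq2$ and a DVR $V$ as above. Let $\mcP_i$ be the set of monic polynomials of degree $i$ in $V[x]$, and let $\Lambda\subset\oK$ be the set of roots of members of $\mcP_n$. Put $R=\Int_K(M_n(V))$, and let $S=\{f\in K[x]\mid f(\Lambda)\subseteq\Lambda\}$ be its integral closure. The elements of degree at most $d$ form $V$-modules $R_d$ and $S_d$. We use the constants
\[
N=\frac{n(n+1)}2,\qquad \kappa=\frac{n-1}{N}\leq\frac13,\qquad C=\sum_{j=1}^n(q^j-1).
\]

\begin{Thm}\label{Main}\mbox{}
\begin{enumerate}[(1)]
\item We have $d_1=q^2+\cdots+q^{n+1}-q$. Thus $F$ is optimal.
\item For every $k\geq1$, we have $\frac15q^{k/\kappa}\leq d_k\leq4Cq^{k/\kappa}$.
\item The ratio $d_k/q^{k/\kappa}$ converges as $k\to\infty$ in each residue class modulo $n-1$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Exp}
Let $\varepsilon(d)$ be the least $k\geq 0$ such that $\pi^kS_d\subseteq R$. For all $d\geq1$,
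\[
\kappa\log_qd-4<\varepsilon(d)\leq\kappa\log_q(5d)<\kappa\log_qd+1.
\]
\end{Cor}
\begin{proof}
If $k=\varepsilon(d)$, then $d<d_{k+1}$, and $d\geq d_k$ unless $k=0$. Apply part (2), noting that $4C<q^{n+3}$ and $\kappa(n+3)<3$.
\end{proof}

We first reduce to the complete case. A polynomial $f$ lies in $S$ exactly when the characteristic polynomial of $f(A)$ lies in $V[x]$ for all $A\in M_n(V)$. This condition and the one defining $R$ are closed in $A$, so they are unaffected by completing $V$. Moreover, every polynomial over $\widehat K$ is congruent modulo $\widehat V[x]$ to a polynomial over $K$ of no larger degree. Thus completion does not change the modules $S_d/R_d$. Except in Section \ref{Glob}, \textit{we assume that $V$ is complete}.

Let $v$ be the valuation on $\oK$ with $v(\pi)=1$, and let $\oV$ be its valuation ring. Write $v_0(f)$ for the least valuation of a coefficient of $f$. By Hensel's lemma, each nonzero $f\in K[x]$ factors as
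\begin{equation}\label{Hensel}
f=cf^\circ U,\qquad c\in K,\quad v(c)=v_0(f),\quad f^\circ\in V[x]\text{ monic},\quad U\in1+\pi V[x].
\end{equation}
We use two known facts. First, $f\in R$ if and only if the remainder $f\bmod P$ lies in $V[x]$ for every $P\in\mcP_n$ \cite[Lem.\ 3.4]{Fri}. Second, $\Phi=\prod_{j=1}^n(x^{q^j}-x)$ satisfies $\Phi/\pi\in R$ \cite[Thm.\ 3]{BCL}. Note that an element of degree $t$ over $\F_q$ is a root of $\Phi$ mod $\pi$ with multiplicity $\lfloor n/t\rfloor$, and that $\deg F=q\deg\Phi-q$.

\begin{Lem}\label{Small}
Let $1\leq k\leq q$. Suppose that $h\in V[x]$ satisfies $v_0(h)=0$ and $v(h(\alpha))\geq k$ for all $\alpha\in\Lambda$. Then $\deg h\geq k\deg\Phi$ if $k<q$, and $\deg h\geq q\deg\Phi-q$ if $k=q$.
\end{Lem}
\begin{proof}
Fix a residue of degree $t\leq n$ over $\F_q$, lift it to an element $a$ of the unramified extension $K'/K$ of degree $t$, and put $m=\lfloor n/t\rfloor$. Let $h_a\in K'[x]$ be the monic factor of $h(a+x)$ formed from the roots of positive valuation. Then $v(h_a(z))=v(h(a+z))$ whenever $v(z)>0$. We show that $\deg h_a\geq mk$, except that for $t=1$ and $k=q$ we show $\deg h_a\geq nq-1$. Summing over the residues gives the lemma.

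Suppose that $\deg h_a<mk$. Let $c$ run over lifts to $K'$ of the elements of $\F_{q^t}^\times$, and choose $z_c$ with $z_c^m=c\pi$. Since $a+z_c\in\Lambda$, we have $v(h_a(z_c))\geq k$. Hence some root $\beta_c$ of $h_a$ satisfies $v(z_c-\beta_c)>1/m$. Its minimal polynomial $E_c$ over $K'$ has degree divisible by $m$, because $v(\beta_c)=1/m$. For every root $\beta$ of $E_c$, the element $\beta^m/\pi$ has the same residue as $c$. The $E_c$ are therefore distinct, and $\deg h_a\geq m(q^t-1)$. This forces $t=1$, $k=q$, and $m=n$.

Suppose further that $\deg h_a\leq nq-2$. Then each $E_c$ is Eisenstein of degree $n$, and $h_a=G\prod_cE_c$ with $\deg G\leq n-2$. Let $z$ be a root of the Eisenstein polynomial $E_1+\pi x$. Then $v(E_1(z))=1+1/n$, while $v(E_c(z))=1$ for $c\neq1$. No root of $G$ has valuation $1/n$, so $v(G(z))\leq(n-2)/n$. Altogether $v(h_a(z))\leq q-1/n$, which is impossible since $a+z\in\Lambda$.
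\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
By \cite[Thm.\ 2.2]{PW}, $d_1\leq\deg F$. Let $f\in S$ have degree $d<\deg F$; we show that $f\in R$ by induction on $d$. We may assume that $k=-v_0(f)$ is positive. Lemma \ref{Small}, applied to $\pi^kf$, gives $k<q$ and $d\geq k\deg\Phi$. Subtracting a $V$-multiple of $x^{d-k\deg\Phi}(\Phi/\pi)^k\in R$ now lowers the degree of $f$.
\end{proof}

\section{The Green Function and the Lower Bound}\label{Green}

For $z\in\oV$ and $0\leq r\leq\infty$, we call $B(z,r)=\{y\in\oV\mid v(y-z)\geq r\}$ a \textit{ball of level} $r$. Points are regarded as balls of level $\infty$. Put $v_B(f)=\inf_{y\in B}v(f(y))$. For finite $r$ this is the Gauss valuation $\min_j(v(a_j)+jr)$ of $f=\sum a_j(x-z)^j$. If $Z(f,B)$ counts the roots of $f\neq0$ in $B$ with multiplicity, then \eqref{Hensel} gives
\begin{equation}\label{Jensen}
v_{B(z,r)}(f)=v_0(f)+\int_0^rZ(f,B(z,s))\,ds.
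\end{equation}
The set $\Lambda$ is compact, by the compactness of $\mcP_n$ and the continuity of roots.

Choose $P\in\mcP_n$, and $Q\in V[x]$ of degree less than $n$, at random according to Haar measure. Writing $\E$ for expectation, define
\[
g(B)=(q^n-1)\big(\E\,v_B(Q)-\E\,v_B(P)\big),\qquad
\nu(B)=(q^n-1)\big(\E\,Z(P,B)-\E\,Z(Q,B)\big).
\]
These expectations are finite, as one sees by varying the constant coefficient. All roots of $P$ and $Q$ in $\oV$ belong to $\Lambda$. So $\nu(B)$ depends only on $B\cap\Lambda$, and is additive in that set.

We have $g(\oV)=(q^n-1)\sum_{j\geq1}q^{-nj}=1$. Also, $Z(Q,\oV)$ is the degree of the reduction of $Q/\pi^{v_0(Q)}$, which is uniformly distributed among the $q^n-1$ nonzero polynomials of degree less than $n$. Exactly $q^j-1$ of these have degree less than $j$. Together with \eqref{Jensen}, this yields
\begin{equation}\label{gnu}
\nu(\oV)=C,\qquad g(B(z,r))=1-\int_0^r\nu(B(z,s))\,ds.
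\end{equation}

To compute $g$, put $w_i(B)=\max\{v_B(p)\mid p\in\mcP_i\}$. Then $w_0=0$, $w_i\geq0$, and $w_i+w_j\leq w_{i+j}$. Moreover, $w_n(B)=\infty$ exactly when $B$ is a point of $\Lambda$. We write $t^+=\max(t,0)$.

\begin{Prop}\label{Formula}
The function $g$ vanishes at the points of $\Lambda$. For any other ball $B$, put $y_j=w_n(B)-w_{n-j}(B)$. Then
\begin{equation}\label{gform}
g(B)=\int_0^1q^{-\sum_{j=1}^n\lfloor t+y_j\rfloor}\,dt,
\end{equation}
and
\begin{equation}\label{gbounds}
q^{-(y_1+\cdots+y_n)}\leq g(B)\leq\frac{C}{n\ln q}\,q^{-(n+1)w_n(B)/2}.
\end{equation}
\end{Prop}
\begin{proof}
Fix $t\geq 0$ and consider the $V$-module of those $Q$ with $v_B(Q)\geq t$. For $i<n$, a nonzero $c\in V$ is the leading coefficient of a member of degree $i$ if and only if $v(c)+w_i\geq t$. Sufficiency is clear, and necessity follows from $v_B(Q)=v_0(Q)+v_B(Q^\circ)\leq v(c)+w_i$. Hence this module has measure $\prod_{i<n}q^{-\lceil(t-w_i)^+\rceil}$.

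Choose $P_0\in\mcP_n$ with $v_B(P_0)=w_n$. Then $P_0+Q$ is distributed like $P$, and maximality gives $v_B(P_0+Q)=\min(w_n,v_B(Q))$. So $g(B)=0$ if $w_n=\infty$, and otherwise
\[
g(B)=(q^n-1)\,\E\,(v_B(Q)-w_n)^+=(q^n-1)\int_0^\infty q^{-\sum_j\lceil t+y_j\rceil}\,dt.
\]
Summing over unit intervals gives \eqref{gform}. For the upper bound, drop the ceilings, and note that $y_n=w_n$ and $y_j+y_{n-j}\geq w_n$. The lower bound follows from Jensen's inequality and $\int_0^1\lfloor t+y\rfloor\,dt=y$.
\end{proof}

Given a nonzero $f\in K[x]$ and a real number $T$, set
\[
H(B)=v_B(f)+Tg(B),\qquad\sigma(B)=Z(f,B)-T\nu(B).
\]
By \eqref{Jensen} and \eqref{gnu},
\begin{equation}\label{Slope}
H(B(z,r))=H(\oV)+\int_0^r\sigma(B(z,s))\,ds.
\end{equation}

\begin{Lem}\label{Descent}
There is an integer $\ell\geq1$ such that, for all $\alpha\in\Lambda$, the function $s\mapsto\sigma(B(\alpha,s))$ is constant on each interval $(j/\ell,(j+1)/\ell]$.

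If $B$ has finite level $r$, meets $\Lambda$, and satisfies $\sigma(B)\leq0$, then some $\alpha\in B\cap\Lambda$ satisfies $\sigma(B(\alpha,s))\leq0$ for all real $s\geq r$. The same holds with $<0$ in both places.
\end{Lem}
\begin{proof}
The elements of $\Lambda$ and the roots of $f$ have bounded degree over $K$. The valuations of their nonzero differences therefore lie in $\frac1\ell\Z$ for some $\ell$. This proves the first claim, and lets us assume that $r\in\frac1\ell\Z$. Finitely many balls of level $r+1/\ell$ inside $B$ meet $\Lambda$, and their values of $\sigma$ add up to at most $\sigma(B)$. So one of them inherits the inequality. Repeating this gives nested balls, which have a common point in the compact set $\Lambda$.
\end{proof}

\begin{Prop}\label{BW}\mbox{}
\begin{enumerate}[(1)]
\item If a ball $B$ of finite level meets $\Lambda$, then $\nu(B)>0$. Thus $\nu$ defines a positive Borel measure on $\Lambda$.
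\item If $f\in S_d$, then $v_B(f)\geq-(d/C)g(B)$ for every ball $B$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) If $\nu(B)\leq0$, apply Lemma \ref{Descent} with $f=1$ and $T=-1$. By \eqref{gnu}, the resulting $\alpha$ satisfies $0=g(\alpha)\geq g(B)>0$, a contradiction.

(2) Take $T=d/C$, so that $\sigma(\oV)\leq0$. We must show that $H(B)\geq0$, which is clear at points of $\Lambda$. For any other $B=B(z,r)$, there is a largest $s\leq r$ such that $B'=B(z,s)$ meets $\Lambda$ and $\sigma(B')\leq0$. This follows from compactness and the first claim of Lemma \ref{Descent}. At the levels in $(s,r]$ we have $\sigma\geq0$, so $H(B)\geq H(B')$ by \eqref{Slope}. Lemma \ref{Descent} now provides $\alpha\in\Lambda$ with $H(B')\geq H(\alpha)\geq0$.
\end{proof}

The next lemma converts bounds on values into bounds on remainders.

\begin{Lem}\label{Rem}
Let $P\in\mcP_m$ with $m\geq1$, let $f\in K[x]$, and let $s\geq0$ be rational. If $v(f(z))\geq-c$ whenever $v(P(z))\geq s$, then $v_0(f\bmod P)\geq-c-s(m-1)/m$.
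\end{Lem}
\begin{proof}
Write $P=\prod_i(x-\alpha_i)$, and define $r_i\in\Q$ by $\sum_j\min(r_i,v(\alpha_i-\alpha_j))=s$. Then $r_i\geq s/m$. Choose $t_i$ with $v(t_i)=r_i$, and put $z_i=\alpha_i+t_iu_i$ for $u\in\oV^m$. We have $v(P(z_i))\geq s$. If the residue of $u$ avoids finitely many hyperplanes, then $v(z_i-z_j)\leq\min(r_i,v(\alpha_i-\alpha_j))$ for $i\neq j$, and so $\sum_{j\neq i}v(z_i-z_j)\leq s-r_i$. For such $u$, Lagrange interpolation shows that $f\bmod\prod_i(x-z_i)$ satisfies the asserted bound.

Each coefficient of this remainder is a polynomial in $u$. Since $\oV$ has infinite residue field, that polynomial attains its Gauss valuation at some $u$ of the above kind. The bound therefore holds at $u=0$ as well.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Main}(2)]
Suppose that $f\in S_d$ has order at least $k$. Proposition \ref{BW}, \eqref{gbounds}, and Lemma \ref{Rem} give
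\[
k\leq\frac{n-1}n\,s+\frac d{n\ln q}\,q^{-(n+1)s/2}
\]
for all rational $s\geq0$, and hence for all real $s\geq0$. Choose $s$ with $(n-1)s/n=k-\kappa/\ln q$. The inequality becomes $d\geq(n\kappa/\mathrm e)\,q^{k/\kappa}$, and $n\kappa/\mathrm e\geq2/(3\mathrm e)>1/5$.
\end{proof}

\section{Construction of Polynomials of Higher Order}\label{Con}

The polynomial $x^{n-1}/\pi^k$ has order $k$ and takes integral values near $0$. We will make it integral on the rest of $\Lambda$ by working outward, one value of $v$ at a time. The new factors have constant term $1$, so they do not change the remainder modulo $x^n$.

\begin{Constr}\label{TheCon}
(a) Let $u\geq0$, and let $r<\infty$ be such that $X=\{\alpha\in\Lambda\mid v(\alpha)=r\}$ is nonempty. For $\alpha\in X$, let $p_\alpha$ be its minimal polynomial, scaled so that $p_\alpha(0)=1$. For $z\in X$ we have $v(p_\alpha(z))=\sum_\beta(v(z-\beta)-r)$, where $\beta$ runs over the roots of $p_\alpha$ with multiplicity. Thus $\langle\alpha,\alpha'\rangle=\deg(\alpha')\,v(p_\alpha(\alpha'))$ is symmetric and nonnegative. Choose a finite set $A\subseteq X$ minimizing the energy
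\[
\sum_{\{\alpha,\alpha'\}\subseteq A,\ \alpha\neq\alpha'}\langle\alpha,\alpha'\rangle-u\sum_{\alpha\in A}\deg\alpha,
\]
and put $h_{r,u}=\prod_{\alpha\in A}p_\alpha$.

(b) Let $0\neq f\in K[x]$, $r_0>0$, and $b\geq0$. Let $r_1>\cdots>r_l=0$ be the values of $v$ on $\Lambda\setminus B(0,r_0)$. Starting from $u_0=b$ and $e_0=\deg f$, put
\[
u_j=u_{j-1}+e_{j-1}(r_{j-1}-r_j),\qquad h_j=h_{r_j,u_j},\qquad e_j=e_{j-1}+\deg h_j.
\]
We call $fh_1\cdots h_l$ the \textit{extension} of $(f,r_0,b)$.

(c) Let $F_k$ be the extension of $(x^{n-1}/\pi^k,\ k/(n-1),\ 0)$.
\end{Constr}

The minimum in (a) exists. Indeed, finitely many balls of level $r+1$ cover $X$, and two points in the same ball have pairing at least $1$. So the sets of nonpositive energy, which include the empty set, have bounded size. Their energies take finitely many values, since the finite pairings lie in a discrete subgroup of $\Q$.

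The degree estimates need some notation. Put $\Gamma(r)=g(B(0,r))$ and $M(r)=\nu(B(0,r))$. For this ball $y_j=jr$, and we claim that
\begin{equation}\label{Gamma}
\Gamma(r)\geq q^{-Nr},\qquad 2M(r)\geq n\Gamma(r),\qquad M(m)=C\,\Gamma(m)\quad(m=1,2,\ldots).
\end{equation}
The first is \eqref{gbounds}. Formula \eqref{gform} gives $\Gamma(r+1/n)\leq\Gamma(r)/2$, and $\Gamma(r)-\Gamma(r+1/n)\leq M(r)/n$ by \eqref{gnu}; this proves the second. The third holds because \eqref{gform} gives $\Gamma(m-\delta)=q^{-Nm}(1+C\delta)$ for $0\leq\delta\leq1/n$.

For $u\geq0$, define
\[
\psi(u)=\min_{\rho=1,2,\ldots}\frac{u+\rho}{1-2^{-\rho}},\qquad
\Theta(u)=\psi(u)\exp\int_u^\infty\frac{\psi'(t)-1}{\psi(t)}\,dt.
\]
Then $\psi(0)=2$, the function $\psi(u)-u$ is increasing, and $\psi(u)\sim u$ as $u\to\infty$. On the interval where $2^\rho\leq\psi\leq2^{\rho+1}$, the slope of $\psi$ is $(1-2^{-\rho})^{-1}$, and the contribution to the integral is $2^{-\rho}\ln2$. Consequently,
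\[
\Theta(0)=4,\qquad\Theta\geq\psi,\qquad\Theta(u)\sim u,\qquad(\ln\Theta)'=1/\psi.
\]

\begin{Lem}\label{Sphere}
The polynomial $h=h_{r,u}$ satisfies $v(h(z))\geq u$ for all $z\in X$, and $\Gamma(r)\deg h\leq\nu(X)\psi(u)$.
\end{Lem}
\begin{proof}
Adding a point to $A$ cannot lower the energy, and this is the first assertion. Neither can removing one, so $v((h/p_\alpha)(\alpha))\leq u$ for $\alpha\in A$.

We may assume that $A\neq\emptyset$. Given $z\in X$, let $\beta$ be a root of $h$ nearest to $z$, say a root of $p_\alpha$. Then $v(z-\beta')\leq v(\beta-\beta')$ for all roots $\beta'$ of $h$, so $v(h(z))\leq u+v(p_\alpha(z))$. Hence, for every integer $\rho\geq1$,
\begin{equation}\label{Point}
v(h(z))\leq u+\rho+\sum_{\alpha\in A}\big(v(p_\alpha(z))-\rho\big)^+.
\end{equation}
We integrate this over $X$. For $\beta\in X$ and $t\geq r$, equation \eqref{gnu} and $g(\beta)=0$ give
\[
\int_X(v(z-\beta)-t)^+\,d\nu(z)=\int_t^\infty\nu(B(\beta,s))\,ds=g(B(\beta,t)).
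\]
Taking $t=r$, we see that the left side of \eqref{Point} has integral $\Gamma(r)\deg h$.

Now fix $\alpha\in A$, and choose $t>r$ with $v_{B(\alpha,t)}(p_\alpha)=\rho$. The same equality holds at each root $\beta$ of $p_\alpha$. Comparing $z$ with its nearest root gives $v_{B(z,t)}(p_\alpha)\leq\rho$, and so
\[
\big(v(p_\alpha(z))-\rho\big)^+\leq\sum_\beta(v(z-\beta)-t)^+.
\]
For the ball $B(\beta,t)$ we have $y_j\geq w_j\geq jr$ and $y_n=w_n\geq nr+\rho$. Thus $g(B(\beta,t))\leq2^{-\rho}\Gamma(r)$ by \eqref{gform}. Integration of \eqref{Point} now yields
\[
\Gamma(r)\deg h\leq(u+\rho)\nu(X)+2^{-\rho}\Gamma(r)\deg h,
\]
and it remains to choose the best $\rho$.
\end{proof}

\begin{Prop}\label{Ext}
In Construction \ref{TheCon}(b), put $B_0=B(0,r_0)$. Suppose that all roots of $f$ lie in $B_0$, that $f$ takes integral values on $\Lambda\cap B_0$, and that
\[
v_{B_0}(f)\geq-b,\qquad\Gamma(r_0)\deg f\leq M(r_0)\psi(b).
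\]
Then the extension lies in $S$ and has degree at most $C\,\Theta(b)\,q^{Nr_0}$.
\end{Prop}
\begin{proof}
We have $v_{B(0,r_j)}(h_j)=0$, and $h_j(z)$ is a unit when $v(z)>r_j$. By \eqref{Jensen} and induction, $v_{B(0,r_j)}(fh_1\cdots h_{j-1})\geq-u_j$. The first assertion of Lemma \ref{Sphere} then shows that the extension lies in $S$.

Let $u(r)$ be the piecewise linear function with $u(r_j)=u_j$, and put $W_j=e_j\Gamma(r_j)-u_jM(r_j)$. On $[r_{j+1},r_j]$, the functions $u$ and $\Gamma$ have slopes $-e_j$ and $-M(r_j)$. So $e_j\Gamma(r)-u(r)M(r_j)=W_j$ throughout that interval. By Lemma \ref{Sphere},
\begin{align*}
W_j-W_{j-1}&=\Gamma(r_j)\deg h_j-u_j\big(M(r_j)-M(r_{j-1})\big)\\
&\leq\big(M(r_j)-M(r_{j-1})\big)\big(\psi(u_j)-u_j\big).
\end{align*}
Since $\psi(u)-u$ is increasing, induction gives $W_j\leq M(r_j)(\psi(u_j)-u_j)$, the case $j=0$ being a hypothesis. It follows that $e_l\leq C\psi(u_l)$, and that $e_j\Gamma(r)\leq M(r_j)\psi(u(r))$ on $[r_{j+1},r_j]$. The latter inequality says that $\Theta(u(r))/\Gamma(r)$ has nonnegative logarithmic derivative. As $\Gamma(0)=1$, we conclude that
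\[
e_l\leq C\,\Theta(u_l)\leq C\,\Theta(b)/\Gamma(r_0)\leq C\,\Theta(b)\,q^{Nr_0}.\qedhere
\]
\end{proof}

\begin{Cor}\label{Scale}
Let $0\neq f\in S_d$, and let $m\geq1$ be an integer. There exist $\tilde f\in S$ of degree at most $C\,\Theta(d/C)\,q^{Nm}$ and $U_1,U_2\in1+\pi V[x]$ such that $U_1(x)\tilde f(\pi^mx)=U_2(x)f(x)$.
\end{Cor}
\begin{proof}
Write $f=cf^\circ U_1$ as in \eqref{Hensel}, and let $\tilde f$ be the extension of $(cf^\circ(x/\pi^m),\,m,\,d/C)$. Proposition \ref{Ext} applies, because $\Lambda\cap B(0,m)=\pi^m\Lambda$, because $v_0(f)\geq-d/C$ by Proposition \ref{BW}, and because $M(m)=C\,\Gamma(m)$. Take $U_2(x)=\prod_jh_j(\pi^mx)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{Main}]
By \eqref{Gamma} and $\psi(0)=2$, Proposition \ref{Ext} applies to $F_k$. Hence $F_k\in S$ and $\deg F_k\leq4Cq^{k/\kappa}$. Since $F_k\bmod x^n=x^{n-1}/\pi^k$, the order of $F_k$ is at least $k$. This finishes part (2).

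For (3), choose $f\in S$ of degree $d_k$ and $P\in\mcP_n$ with $v_0(f\bmod P)=-k'\leq-k$. After multiplying $f$ by some $x^j$ with $j<n$, we may assume that this valuation is attained by the coefficient of $x^{n-1}$. Take $\tilde f$ from Corollary \ref{Scale}. In $V[x]/(P)$, the elements $U_1$ and $U_2$ are units congruent to $1$ modulo $\pi$. So the coefficient of $x^{n-1}$ in $\tilde f(\pi^mx)\bmod P$ also has valuation $-k'$. Therefore the remainder of $\tilde f$ modulo $\pi^{nm}P(x/\pi^m)\in\mcP_n$ has a coefficient of valuation $-k'-(n-1)m$. Thus
\[
d_{k+(n-1)m}\leq C\,\Theta\big((d_k+n)/C\big)\,q^{Nm}.
\]
For the bounded sequence $a_k=d_k/q^{k/\kappa}$, this reads $a_{k+(n-1)m}\leq(1+o(1))a_k$ as $k\to\infty$, uniformly in $m$. Hence $\limsup a_k\leq\liminf a_k$ in each class modulo $n-1$.
\end{proof}

\section{Globalization}\label{Glob}

Let $D$ be a Dedekind domain, not a field, with finite residue fields. The formation of $\Int_K(M_n(D))$ commutes with localization at nonzero primes \cite[Prop.\ 3.2]{PW}, and so does integral closure. The local results therefore have the following consequences.

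\begin{Thm}\mbox{}
\begin{enumerate}[(1)]
\item The least degree of a properly integral polynomial over $\Int_K(M_n(D))$ is $q^2+\cdots+q^{n+1}-q$, where $q$ is the smallest size of a residue field of $D$. For $D=\Z$, it is $2^{n+2}-6$.
\item Let $m(d)$ be the least positive integer such that $m(d)f\in\Int_\Q(M_n(\Z))$ for all $f$ of degree at most $d$ that are integral over this ring. Then $\ln m(d)\sim d^{1/(n+1)}$ as $d\to\infty$.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (1) follows from Theorem \ref{Main}(1), since a module vanishes exactly when all its localizations do. For (2), we have $m(d)=\prod_pp^{\varepsilon_p(d)}$, where $\varepsilon_p$ is the function of Corollary \ref{Exp} for $\Z_{(p)}$. The primes that occur are those with $p^2+\cdots+p^{n+1}-p\leq d$. By the prime number theorem, their logarithms add up to $(1+o(1))d^{1/(n+1)}$. Each prime contributes at most $\kappa\ln(5d)$ to $\ln m(d)$. So the repeated primes satisfy $p\leq(5d)^{\kappa/2}$, and contribute $O(d^{\kappa/2}\ln d)$ in all. This is negligible, because $\kappa/2<1/(n+1)$.
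\end{proof}

\section{Comparison of the $\pi$-sequences}\label{Seq}

Return to the DVR $V$. Let $\pi^{-\mu_d}V$ and $\pi^{-\lambda_d}V$ be the sets of coefficients of $x^d$ in $R_d$ and $S_d$. The sequences $\mu_d$ and $\lambda_d$ are the $\pi$-sequences of \cite[Sec.\ 4]{PW}. Filtering by degree shows that $S_d/R_d$ has successive quotients $V/\pi^{\lambda_i-\mu_i}V$ for $0\leq i\leq d$. By Theorem \ref{Main}(1), the two sequences first differ at $\deg F$. We now describe how they compare afterward. Implied constants depend only on $n$ and $q$.

\begin{Thm}\label{Gaps}\mbox{}
\begin{enumerate}[(1)]
\item The set of $d$ with $\mu_d<\lambda_d$ has positive lower density.
\item We have $\sum_{i\leq d}(\lambda_i-\mu_i)=O(d)$.
\item We have $\displaystyle0<\limsup_{d\to\infty}\frac{\lambda_d-\mu_d}{\log_qd}\leq\kappa$.
\end{enumerate}
\end{Thm}

Let $L/K$ be the unramified extension of degree $n$, with valuation ring $O$. Let $\omega\in O$ be a primitive $(q^n-1)$-th root of unity, and put $\Omega=\omega+\pi O$. An element of $\Lambda$ whose residue has degree $n$ must lie in $O$. Since $f(\alpha)\in V[\alpha]$ for $f\in R$ and $\alpha\in\Lambda$, we have
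\begin{equation}\label{Real}
f(\pi^iO)\subseteq V+\pi^iO\qquad(f\in R,\ i\geq1).
\end{equation}
Recall also that each of $\Int(V)$ and $\Int(O)$ has a basis of Fermat polynomials $b_j\in K[x]$, with $\deg b_j=j$ and $\pi^jb_j\in V[x]$ \cite[Sec.\ II.2]{CC}.

\begin{proof}[Proof of Theorem \ref{Gaps}(1)]
Let $\iota$ be the minimal polynomial of $\omega$, let $(b_j)$ be the Fermat basis of $\Int(O)$, and put $f_j=b_j(\iota/\pi)\,(\Phi/\iota)^{2j}$. For $\alpha\in\Lambda$, either $\iota(\alpha)/\pi\in O$, or else $\iota(\alpha)$ is a unit and $v((\Phi/\iota)(\alpha))\geq1$. In both cases $f_j(\alpha)$ is integral, so $f_j\in S$.

By Hensel's lemma, $\iota/\pi$ maps $\Omega$ onto $O$. Also, $\Phi/\iota$ has constant nonzero residue on $\Omega$. Hence the reductions $\bar f_j\colon\Omega\to\F_{q^n}$ are linearly independent over $\F_{q^n}$. The functions $\bar f_j$ and $\overline{xf_j}=\bar\omega\bar f_j$ with $j<t$ therefore span an $\F_q$-space of dimension $2t$. Its subspace of $\F_q$-valued functions has dimension at most $t$, because such functions that are independent over $\F_q$ remain so over $\F_{q^n}$.

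By Corollary \ref{Scale}, each of these $2t$ functions is the reduction of $z\mapsto\tilde f(\pi z)$ for some $\tilde f\in S_{ct}$, where $c$ is a fixed integer. By \eqref{Real}, members of $R$ give only $\F_q$-valued functions in this way. So $S_{ct}/R_{ct}$ needs at least $t$ generators, and $\mu_i<\lambda_i$ for at least $t$ indices $i\leq ct$.
\end{proof}

Part (2) uses a known fact about local fields (cf.\ \cite{PZ}), whose proof we include.

\begin{Lem}\label{Div}
If $\beta$ has least degree over $K$ in a ball $B$, then $\deg\beta$ divides $\deg\alpha$ for all $\alpha\in B$.
\end{Lem}
\begin{proof}
A nonzero $p\in K[x]$ with $\deg p<\deg\beta$ has no root in $B$, so $v(p(\alpha)/p(\beta)-1)>0$. Hence the value group and residue field of $K(\beta)$ are contained in those of $K(\alpha)$. Over a complete discretely valued field, the degree of a finite extension is the product of its ramification index and residue degree.
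\end{proof}

\begin{proof}[Proof of Theorem \ref{Gaps}(2)]
Put $m=\lfloor n/2\rfloor$, fix an integer $s\geq1$, and let $e=\lfloor dq^{-(n+1)(s-1)}\rfloor$. Let $\phi$ run over $q^{ms}$ representatives of $\mcP_m$ modulo $\pi^s$, and let $W$ consist of the $f\in S_d$ divisible in $K[x]$ by every $\phi^e$. Then $S_d/W$ is free of rank at most $meq^{ms}=O(dq^{-s})$. We claim that $\pi^{(n+2)s}W\subseteq R$.

Let $f\in W$ and $Y=\{z\in\oV\mid w_m(z)\geq s\}$. Note that $Y$ is a union of balls of level $s$. For $z\in Y$, choose $\phi$ with $v(\phi(z))\geq s$, and a ball $B\ni z$ with $v_B(\phi)=s-1$. Then $w_n(B)\geq2(s-1)$, so $v_B(f)\geq-e-1$ by Proposition \ref{BW} and \eqref{gbounds}. Thus
\[
v(f(z))\geq es+v_B(f/\phi^e)\geq-1\qquad(z\in Y).
\]

Let $P\in\mcP_n$. If all its roots lie in $Y$, then so does every $z$ with $v(P(z))\geq ns$. In that case Lemma \ref{Rem} gives $v_0(f\bmod P)\geq-1-(n-1)s$.

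Otherwise $P=P_1P_2$, where $P_2$ is the minimal polynomial of some $\alpha\notin Y$. Then $\deg\alpha>m$, so $\deg P_1\leq m$, and $v(P_1(z))\geq s$ implies $z\in Y$. Write $f\bmod P=f_1+P_1f_2$, with $f_1=f\bmod P_1$ and $\deg f_2<\deg\alpha$. Lemma \ref{Rem} gives $v_0(f_1)\geq-1-s$ (if $P_1=1$, then $f_1=0$). Since $f(\alpha)$ is integral and $v(P_1(\alpha))<s$, we get $v(f_2(\alpha))\geq-1-2s$.

If $f_2\neq0$, it has no root in $B(\alpha,s)$. For otherwise, by Lemma \ref{Div}, that ball would contain an element of degree at most $m$, and would lie in $Y$. By \eqref{Jensen}, then, $v_0(f_2)\geq-1-2s-(n-1)s$. This proves the claim.

It follows that $\pi^{(n+2)s}(S_d/R_d)$ is generated by $O(dq^{-s})$ elements, and this also holds for $s=0$. Summing over $s$ shows that $S_d/R_d$ has length $O(d)$.
\end{proof}

For part (3), we use degrees in which roots can be distributed exactly according to $\nu$.

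\begin{Lem}\label{Bal}
Let $J\geq1$ be an integer, and put $T=n!\,q^{J+n}$ and $d=CT$.
\begin{enumerate}[(1)]
\item If $B$ meets $\Lambda$ and $g(B)\geq q^{-J}$, then $T\nu(B)\in n!\,\Z$.
\item We have $\lambda_d\geq T-n!\,q^n$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Write $B=B(\alpha,r)$ with $\alpha\in\Lambda$. Since $\nu(\oV)=C$, we may assume that $r>0$. For $s\leq r$ and $p\in\mcP_i$ with $i\leq n$, the value $v_{B(\alpha,s)}(p)$ is at most $nr$, so it depends only on $p$ modulo a fixed power of $\pi$. Hence $w_i(B(\alpha,s))$ is the maximum of finitely many continuous piecewise linear functions of $s$ with integer slopes.

On a short interval $(r-\delta,r)$, therefore, each $y_j$ is affine with integer slope, $a=\sum_j\lfloor y_j\rfloor$ is constant, and the fractional parts of the $y_j$ keep their order. By \eqref{gform}, on this interval $g\leq q^{-a}$ and the slope of $g$ lies in $q^{-a-n}\Z$. Since $g\geq g(B)$ there, we have $a\leq J$. For small $\delta$ the slope is $-\nu(B)$, and (1) follows.

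(2) For $\alpha\in\Lambda$, the function $g(B(\alpha,r))$ decreases strictly and continuously from $1$ to $0$. Let $B_\alpha$ be the ball around $\alpha$ with $g=q^{-J}$. These balls are equal or disjoint, finite in number, and permuted by $\mathrm{Aut}(\oK/K)$, which preserves $\nu$.

Choose one $B_\alpha$ from each orbit. The minimal polynomial of $\alpha$ has the same number $t\leq n$ of roots in each ball of that orbit, and no other roots. Raise it to the power $T\nu(B_\alpha)/t$, which is an integer by (1), and let $G$ be the product over all orbits. Then $G$ is monic of degree $d$, and $Z(G,B)=T\nu(B)$ for every ball $B$ containing some $B_\alpha$. By \eqref{Jensen} and \eqref{gnu}, $v(G(\alpha))\geq v_{B_\alpha}(G)=T(1-q^{-J})$ for all $\alpha\in\Lambda$.
\end{proof}

\begin{Lem}\label{Flat}
Let $f\in R$, let $r\geq i\geq1$ be integers, and let $\alpha\in\pi^iO$. If $v_{B(\alpha,r)}(f)\geq-i$, then $v_{B(\alpha,r+2)}(f)\geq0$.
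\end{Lem}
\begin{proof}
Write $f(\alpha+\pi^{r+2}x)=\sum_jc_jx^j$. Then $c_0\in O$ and $v(c_j)\geq2j-i$, so $c_j\in\pi^iO$ for $j>i$. By \eqref{Real}, the polynomial $p=\sum_{j\leq i}c_jx^j$ maps $O$ into $V+\pi^iO$. Let $p^\tau$ be obtained by applying the Frobenius of $L/K$ to its coefficients. Then
\[
G(x_1,x_2)=p(x_1+\omega x_2)-p^\tau(x_1+\omega^qx_2)
\]
maps $V^2$ into $\pi^iO$. Expanding in one variable at a time, we see that $G/\pi^i$ is an $O$-linear combination of products $b_j(x_1)b_l(x_2)$ with $j+l\leq i$, where $(b_j)$ is the Fermat basis of $\Int(V)$. Hence $G\in O[x_1,x_2]$. As $\omega-\omega^q$ is a unit, the two linear forms are coordinates over $O$. So $c_j\in O$ for $1\leq j\leq i$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gaps}(3)]
The upper bound follows from Corollary \ref{Exp}, since $\lambda_d-\mu_d\leq\varepsilon(d)$. For the lower bound, let $i\geq1$, and take $T$ and $d$ from Lemma \ref{Bal} with $J=n^2(2i+1)$. Choose $f\in R$ of degree $d$ with leading coefficient $\pi^{-\mu_d}$, and form $H$ and $\sigma$ from $f$ and $T$. Then $H\geq0$ by Proposition \ref{BW}, while $\sigma(\oV)\leq0$ and $H(\oV)\leq T-\mu_d$. We claim that $H(\oV)\geq q^{-3n}i$.

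We consider only balls meeting $\Lambda$. At any fixed finite level, their values of $\sigma$ add up to at most $0$. So if none of these values is negative, all are zero.

Suppose first that $\sigma(B)<0$ for some ball of level at most $i+1$. Choose one whose level is least in the grid $\frac1\ell\Z$ of Lemma \ref{Descent}. That lemma then gives $\alpha$ with $\sigma(B(\alpha,s))\leq0$ for all $s$, and with strict inequality for $s\geq i+1$. A ball of level $s$ has $y_j\leq ns$, and hence $g\geq q^{-n^2s}$ by \eqref{gbounds}. By Lemma \ref{Bal}(1), $\sigma(B(\alpha,s))$ is an integer for $s\leq2i+1$. Now \eqref{Slope} gives $0\leq H(B(\alpha,2i+1))\leq H(\oV)-i$, and the claim holds.

Otherwise, $\sigma=0$ at all levels up to $i+1$. Apply Lemma \ref{Descent} to $B(\pi^i\omega,i+1)$. We obtain $\alpha\in\pi^i\Omega$ with $H(B(\alpha,r))\leq H(\oV)$ for all $r$. Any $\beta\in\Lambda$ with $v(\beta-\alpha)>i$ lies in $\pi^i\Omega$ and has degree $n$, and its other conjugates $\beta'$ satisfy $v(\beta'-\alpha)=i$. So for integers $r>i$, the ball $B(\alpha,r)$ has $w_j=ji$ for $j<n$, and $w_n=(n-1)i+r$. By \eqref{gform},
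\[
a_r:=Tg(B(\alpha,r))=Tq^{-Ni-n(r-i)}.
\]
Here $a_{i+1}>i$. Let $r>i+1$ be least with $a_r\leq i$, so that $a_{r+2}>q^{-3n}i$. Since $H\geq0$, we have $v_{B(\alpha,r)}(f)\geq-i$. Lemma \ref{Flat} now gives $H(\oV)\geq H(B(\alpha,r+2))\geq a_{r+2}$, which proves the claim.

Combining the claim with Lemma \ref{Bal}(2), we obtain $\lambda_d-\mu_d\geq q^{-3n}i-n!\,q^n$. Since $\log_qd=2n^2i+O(1)$, the proof is complete.
\end{proof}

Our arguments give the exact value of $d_k$ only for $k=1$, and they leave the following constants undetermined.

\begin{Ques}
What are the $n-1$ limits in Theorem \ref{Main}(3), and what is the limit superior in Theorem \ref{Gaps}(3)? Do they depend on $V$ only through $q$?
\end{Ques}

\begin{thebibliography}{99}
\bibitem{BR} M. Baker, R. Rumely, \textit{Potential Theory and Dynamics on the Berkovich Projective Line}, Amer. Math. Soc., 2010.
\bibitem{Bha} M. Bhargava, $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings, J. Reine Angew. Math. 490 (1997).
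\bibitem{BCL} J. V. Brawley, L. Carlitz, J. Levine, Scalar polynomial functions on the $n\times n$ matrices over a finite field, Linear Algebra Appl. 10 (1975).
\bibitem{CC} P.-J. Cahen, J.-L. Chabert, \textit{Integer-Valued Polynomials}, Amer. Math. Soc., 1997.
\bibitem{Car} X. Caruso, Where are the zeroes of a random $p$-adic polynomial?, arXiv:2110.03942.
\bibitem{EJ} S. Evrard, K. Johnson, The ring of integer valued polynomials on $2\times2$ matrices and its integral closure, J. Algebra 441 (2015).
\bibitem{Fri} S. Frisch, Polynomial separation of points in algebras, in \textit{Arithmetical Properties of Commutative Rings and Monoids}, Chapman \& Hall/CRC, 2005.
\bibitem{LW} K. A. Loper, N. J. Werner, Generalized rings of integer-valued polynomials, J. Number Theory 132 (2012).
\bibitem{PW14} G. Peruginelli, N. J. Werner, Integral closure of rings of integer-valued polynomials on algebras, arXiv:1401.4438.
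\bibitem{PW} G. Peruginelli, N. J. Werner, Properly integral polynomials over the ring of integer-valued polynomials on a matrix ring, J. Algebra 460 (2016), 320--339.
\bibitem{PZ} N. Popescu, A. Zaharescu, On the structure of the irreducible polynomials over local fields, J. Number Theory 52 (1995).
\bibitem{Sod} A. Sodhi, Integer-valued polynomials over $p\times p$ matrices, lecture slides, Dalhousie University, November 2019.
\end{thebibliography}

\end{document}
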